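\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=150mm,textheight=220mm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ee}[1]{\mathrm{e}^{#1}}
\newcommand{\rmd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Density Theorem for Multi-window STFT Phase Retrieval]
{A Short Proof of the Density Theorem for Multi-window STFT Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Phase retrieval; short-time Fourier transform; Hermite windows;
Jensen's formula; Beurling density}
\subjclass[2020]{94A20, 30H20}

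\begin{document}

\begin{abstract}
Sun and Zhou recently showed that $2$ is the sharp sampling density for
multi-window STFT phase retrieval with windows in the span of the first two
Hermite functions. We give a short proof of their results that uses neither
the sampling theory of Fock spaces nor the Weierstrass functions.
Uniqueness follows by averaging Jensen's formula over the center of the disk.
This treats critical lattices and irregular sets at once, and shows that
separation is not needed. Sharpness follows from the symmetry of one series
of Gaussians.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

In phase retrieval one tries to identify a signal from the moduli of linear
measurements. Here the measurements are samples of the short-time Fourier
transform (STFT)
\[
V_gf(x,\omega)=\int_{\bbR}f(t)\overline{g(t-x)}\ee{-2\pi it\omega}\rmd t,
\qquad f,g\in L^2(\bbR).
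\]
A constant factor of modulus one cannot be detected. For two functions or two
vectors we therefore write $f\sim h$ if $f=\tau h$ for some $\tau\in\bbC$ with
$|\tau|=1$.

One window never suffices on a lattice. This was shown by Alaifari and
Wellershoff \cite{AW} for the Gaussian and by Grohs and Liehr \cite{GL} for
every window. The results for several windows require some notation. Let
\[
h_0(t)=2^{1/4}\ee{-\pi t^2},\qquad h_1(t)=2\sqrt\pi\,t\,h_0(t),\qquad
g_p=p_1h_0+p_2h_1\quad(p\in\bbC^2).
\]
A set $\mathcal P\subset\bbC^2$ \emph{does phase retrieval in $\bbC^2$} if
$a\sim b$ whenever $a,b\in\bbC^2$ satisfy
$|\langle a,p\rangle|=|\langle b,p\rangle|$ for all $p\in\mathcal P$.
For $\Lambda\subset\bbR^2$, the pair $(\{g_p\}_{p\in\mathcal P},\Lambda)$
\emph{does phase retrieval on $L^2(\bbR)$} if $f\sim h$ whenever
$f,h\in L^2(\bbR)$ satisfy
\begin{equation}\label{eq:data}
|V_{g_p}f(\lambda)|=|V_{g_p}h(\lambda)|,\qquad
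\forall p\in\mathcal P,\ \forall\lambda\in\Lambda.
\end{equation}
The lower Beurling density of a locally finite set $\Lambda$ is
\[
D^-(\Lambda)=\liminf_{r\to\infty}\inf_{w\in\bbR^2}
\frac{\#\bigl(\Lambda\cap(w+[-r,r]^2)\bigr)}{4r^2}.
\]

Grohs, Liehr, and Rathmair \cite{GLR} proved that phase retrieval in $\bbC^2$
implies phase retrieval on $L^2(\bbR)$ for every lattice of density at least
$4$. Sun and Zhou \cite{SZ} lowered this constant to $2$ and showed that it
cannot be lowered further. Their two main theorems are as follows.

\begin{theorem}[{\cite[Theorem 1.1]{SZ}}]\label{thm:lattice}
Let $\mathcal P$ do phase retrieval in $\bbC^2$, and let $\Lambda=v+A\bbZ^2$
with $v\in\bbR^2$ and $A\in\mathrm{GL}_2(\bbR)$.
\begin{enumerate}
\item If $|\det A|\le1/2$, then $(\{g_p\}_{p\in\mathcal P},\Lambda)$ does
phase retrieval on $L^2(\bbR)$.
\item If $A=\operatorname{diag}(\alpha,\beta)$ and $|\alpha\beta|>1/2$, then
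it does not.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{SZ}}, for separated $\Lambda$]
\label{thm:density}
Let $\mathcal P$ do phase retrieval in $\bbC^2$. If $\Lambda$ is locally finite
and $D^-(\Lambda)>2$, then $(\{g_p\}_{p\in\mathcal P},\Lambda)$ does phase
retrieval on $L^2(\bbR)$.
\end{theorem}

The proof in \cite{SZ} has three analytic ingredients. Theorem~\ref{thm:density}
rests on the sampling theorem of Lyubarskii \cite{Ly} and Seip and Wallst\'en
\cite{SW}. Theorem~\ref{thm:lattice}\,(1) rests on Perelomov's uniqueness
theorem \cite{Pe}, which is reproved there from the growth estimates for the
modified Weierstrass $\sigma$-function in \cite{GrLy}.
Theorem~\ref{thm:lattice}\,(2) combines that function with the Weierstrass
$\wp$-function.

In this paper, we prove both theorems without any of these ingredients. The
only results we quote are Jensen's formula and the bijectivity of the Bargmann
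transform. Both positive statements are special cases of the following
criterion, in which $\mu$ denotes area.

\begin{theorem}\label{thm:criterion}
Let $\mathcal P$ do phase retrieval in $\bbC^2$, and let $\Lambda\subset\bbR^2$.
Suppose that there is a bounded Borel set $Q\subset\bbR^2$ with $\mu(Q)>0$ and
\begin{equation}\label{eq:count}
\#\bigl(\Lambda\cap(w+Q)\bigr)\ge2\mu(Q),\qquad\forall w\in\bbR^2.
\end{equation}
Then $(\{g_p\}_{p\in\mathcal P},\Lambda)$ does phase retrieval on $L^2(\bbR)$.
\end{theorem}

Several ideas below come from earlier work. The reduction to the vanishing of
a Wronskian is due to \cite{GLR}, and we use it in the sharper form of
\cite{SZ}. Jensen's formula is a standard source of uniqueness sets in Fock
spaces; see \cite{Ko,HY} for recent examples. Smoothing a counting measure by
convolution and comparing it with the weight is a device of Berndtsson and
Ortega-Cerd\`a \cite{BO}, see also \cite{OS}. What we use here is that
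averaging over the set $Q$ itself produces no error term, so the critical
density needs no separate argument. Counterexamples obtained by conjugating the
coefficients in a sum of translates appear in \cite{AW,GL}. Our pair consists
of theta functions. Its quotient is elliptic with the same periods as that of
the pair in \cite{SZ}, so the two are close relatives, but everything we need
can be read off from the series.

Section~\ref{sec:prelim} recalls the Bargmann transform and Jensen's formula.
Section~\ref{sec:unique} proves Theorem~\ref{thm:criterion} and deduces the
density conditions. Section~\ref{sec:sharp} gives the counterexample.

\section{Preliminaries and notation}\label{sec:prelim}

We identify $\bbR^2$ with $\bbC$, write $\overline S$ for the set of complex
conjugates of the points of $S$, and put $\log^+t=\max\{\log t,0\}$.

For $f,g\in L^2(\bbR)$, the function $V_gf$ tends to zero at infinity. Indeed,
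it is a Schwartz function when $f$ and $g$ are, and the bound
$|V_gf|\le\|f\|_2\|g\|_2$ gives the general case by approximation.

\subsection{The Bargmann transform}
The map
\[
\mathcal Bf(z)=2^{1/4}\int_{\bbR}f(t)\ee{2\pi tz-\pi t^2-\pi z^2/2}\rmd t
\]
is a linear bijection from $L^2(\bbR)$ onto the space $\mathcal F^2_\pi$ of
entire functions $F$ with $\int_{\bbC}|F(z)|^2\ee{-\pi|z|^2}\rmd\mu(z)<\infty$
\cite[Theorem 3.4.3]{Gr}. Let $z=x+iy$ and $\eta(z)=\ee{\pi|z|^2/2-i\pi xy}$.
The kernel of $\mathcal B$ equals $\eta(z)h_0(t-x)\ee{2\pi ity}$, and
differentiation in $z$ multiplies it by $2\pi(t-x)+\pi\overline z$. Hence
$F=\mathcal Bf$ satisfies
\begin{equation}\label{eq:hermite}
F(z)=\eta(z)V_{h_0}f(\overline z),\qquad
F'(z)-\pi\overline zF(z)=\sqrt\pi\,\eta(z)V_{h_1}f(\overline z).
\end{equation}
So $(F,F')(z)$ is the image of $(V_{h_0}f,V_{h_1}f)(\overline z)$ under an
invertible matrix that does not depend on $f$. Moreover,
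$V_{g_p}f=\langle(V_{h_0}f,V_{h_1}f),p\rangle$. Therefore, if $\mathcal P$ does
phase retrieval in $\bbC^2$, and $F=\mathcal Bf$, $H=\mathcal Bh$, then
\eqref{eq:data} is equivalent to
\begin{equation}\label{eq:local}
\bigl(F(\lambda),F'(\lambda)\bigr)\sim\bigl(H(\lambda),H'(\lambda)\bigr),
\qquad\forall\lambda\in\overline\Lambda.
\end{equation}

\subsection{Jensen's formula}
We use the following form of \cite[Theorem 15.18]{Ru}.

\begin{proposition}\label{prop:jensen}
If $W$ is entire, $W(q)\ne0$ and $r>0$, then
\[
\log|W(q)|+\sum_{W(\lambda)=0}\log^+\frac r{|\lambda-q|}
=\frac1{2\pi}\int_0^{2\pi}\log|W(q+r\ee{i\theta})|\rmd\theta,
\]
where the zeros are counted with multiplicity.
\end{proposition}

\section{An averaged Jensen formula and density conditions}\label{sec:unique}

In this section, we prove all the positive results. They depend on a single
lemma.

\begin{lemma}\label{lem:unique}
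Let $\Lambda$ and $Q$ be as in Theorem~\ref{thm:criterion}. If an entire
function $W$ vanishes on $\Lambda$ and $W(z)\ee{-\pi|z|^2}\to0$ as
$|z|\to\infty$, then $W\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $W\not\equiv0$. Then $\Lambda$ is countable, and
$u(z)=\log|W(z)|-\pi|z|^2$ is locally integrable, since its singularities are
isolated and logarithmic. As $Q$ is bounded and $u\to-\infty$ at infinity,
\[
M(r):=\sup\{u(q+r\ee{i\theta}):q\in Q,\ \theta\in\bbR\}\to-\infty,
\qquad r\to\infty.
\]
The mean of $|z|^2$ on the circle $|z-q|=r$ is $|q|^2+r^2$. Thus
Proposition~\ref{prop:jensen} gives, for every $q\in Q$ with $W(q)\ne0$,
\begin{equation}\label{eq:jensen}
u(q)+\sum_{\lambda\in\Lambda}\log^+\frac r{|\lambda-q|}\le\pi r^2+M(r).
\end{equation}
We integrate over $q\in Q$. Tonelli's theorem, the substitution
$w=\lambda-q$ in each term, and \eqref{eq:count} show that
\begin{align*}
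\int_Q\sum_{\lambda\in\Lambda}\log^+\frac r{|\lambda-q|}\rmd\mu(q)
&=\int_{\bbC}\#\bigl(\Lambda\cap(w+Q)\bigr)\log^+\frac r{|w|}\rmd\mu(w)\\
&\ge2\mu(Q)\int_0^r2\pi t\log\frac rt\rmd t=\pi r^2\mu(Q).
\end{align*}
The terms in $r^2$ cancel, and \eqref{eq:jensen} leaves
$\int_Qu\rmd\mu\le\mu(Q)M(r)$. The left side is finite and independent of $r$,
while the right side tends to $-\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The sets $\overline\Lambda$ and $\overline Q$ also satisfy \eqref{eq:count}, so
Lemma~\ref{lem:unique} applies to $\overline\Lambda$. Let $f,h$ satisfy
\eqref{eq:data}, and put $F=\mathcal Bf$, $H=\mathcal Bh$. There is nothing to
prove if both are zero, so by symmetry we may assume that $F\not\equiv0$.

By \eqref{eq:local}, the Wronskian $W=FH'-F'H$ vanishes on $\overline\Lambda$.
By \eqref{eq:hermite},
\[
|W(z)|\ee{-\pi|z|^2}
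=\sqrt\pi\,\bigl|V_{h_0}f(\overline z)V_{h_1}h(\overline z)
-V_{h_1}f(\overline z)V_{h_0}h(\overline z)\bigr|\to0,\qquad|z|\to\infty.
\]
Hence $W\equiv0$. Then $(H/F)'=0$, so $H=cF$ for a constant $c$. Since
$F(z)\ee{-\pi|z|^2}\to0$ by \eqref{eq:hermite}, the lemma also gives a point
$\lambda\in\overline\Lambda$ with $F(\lambda)\ne0$. At this point
\eqref{eq:local} forces $|c|=1$. Thus $h=cf\sim f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}\,(1) and Theorem~\ref{thm:density}]
If $\Lambda=v+A\bbZ^2$, take $Q=A[0,1)^2$. Every translate of $Q$ contains
exactly one point of $\Lambda$, and $2\mu(Q)=2|\det A|\le1$. If
$D^-(\Lambda)>2$, take $Q=[-r,r]^2$ with $r$ large. In both cases
\eqref{eq:count} holds, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{remark}
The choice $Q=A[0,1)^2$ also covers a union of $n$ distinct translates of
$A\bbZ^2$ with $|\det A|\le n/2$, which is the other case treated in
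\cite[Section 4]{SZ}. Periodicity is not required at density $2$. For example,
if $\alpha,\beta>0$, $\alpha\beta=1/2$, and the real numbers $s_k$ are
arbitrary, then $\{(m\alpha+s_k,k\beta):m,k\in\bbZ\}$ satisfies
\eqref{eq:count} with $Q=[0,\alpha)\times[0,\beta)$.
\end{remark}

\section{Sharpness on rectangular lattices}\label{sec:sharp}

It remains to find $F\not\sim H$ in $\mathcal F^2_\pi$ that satisfy
\eqref{eq:local}. We use a series of Gaussians with coefficients
$\dots,1,i,1,i,\dots$, which are symmetric about every index, together with the
series with the conjugate coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}\,(2)]
We may assume that $\alpha,\beta>0$. We may also assume that $v=0$: for
$v=(x_0,\omega_0)$, the unitary map $f\mapsto\ee{2\pi i\omega_0t}f(t-x_0)$
translates $|V_gf|$ by $v$ for every window $g$. Thus
$\Lambda=\overline\Lambda=\alpha\bbZ+i\beta\bbZ$. Put $s=\alpha\beta>1/2$ and
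\[
\Theta_\pm(z)=\sum_{n\in\bbZ}(\pm i)^{n^2}\ee{-\pi(z-n\alpha)^2/(2s)},\qquad
F_\pm(z)=\ee{\pi z^2/(4s)}\Theta_\pm(z).
\]
The coefficient $(\pm i)^{n^2}$ is $1$ for even $n$ and $\pm i$ for odd $n$.
The series converge locally uniformly, so these functions are entire.

\medskip\noindent\textbf{Step 1: $F_\pm\in\mathcal F^2_\pi$.}
For $z=x+iy$, taking absolute values term by term gives
\[
|F_\pm(z)|\le\ee{\pi|z|^2/(4s)}\sum_{n\in\bbZ}\ee{-\pi(x-n\alpha)^2/(2s)}.
\]
The sum is continuous and periodic in $x$, hence bounded. Since $s>1/2$, the
function $|F_\pm(z)|^2\ee{-\pi|z|^2}$ is integrable.

\medskip\noindent\textbf{Step 2: $F_+$ and $F_-$ satisfy \eqref{eq:local}.}
Fix $\lambda=m\alpha+ik\beta\in\Lambda$ and write $n=m+j$. Then
\begin{equation}\label{eq:values}
\Theta_\pm(\lambda)=\sum_{j\in\bbZ}(\pm i)^{(m+j)^2}w_j,\qquad
\Theta_\pm'(\lambda)=\frac\pi s\sum_{j\in\bbZ}
(j\alpha-ik\beta)(\pm i)^{(m+j)^2}w_j,
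\end{equation}
where
\[
w_j=\ee{-\pi(ik\beta-j\alpha)^2/(2s)}
=(-1)^{jk}\ee{\pi(k^2\beta^2-j^2\alpha^2)/(2s)}.
\]
The numbers $w_j$ are real, so
$\Theta_-(\lambda)=\overline{\Theta_+(\lambda)}$. Hence
$\Theta_+(\lambda)=\tau\Theta_-(\lambda)$ for some $\tau$ with $|\tau|=1$.
Both $w_j$ and $(\pm i)^{(m+j)^2}$ are even in $j$, so the terms containing
$j\alpha$ in \eqref{eq:values} cancel in pairs. This gives
\[
\Theta_\pm'(\lambda)=-\frac{i\pi k}{\alpha}\Theta_\pm(\lambda),
\]
and therefore $\Theta_+'(\lambda)=\tau\Theta_-'(\lambda)$ with the same $\tau$.
By the product rule, $(F_+,F_+')(\lambda)=\tau(F_-,F_-')(\lambda)$.

\medskip\noindent\textbf{Step 3: $F_+\not\sim F_-$.}
Let $a>0$ and $b>0$ be the sums of $\ee{-\pi j^2\alpha^2/(2s)}$ over the even
and the odd integers $j$, respectively. By \eqref{eq:values},
\[
\Theta_\pm(0)=a\pm ib,\qquad
\Theta_\pm(i\beta)=\ee{\pi\beta^2/(2s)}(a\mp ib).
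\]
If $F_+=cF_-$, then $a+ib=c(a-ib)$ and $a-ib=c(a+ib)$. Adding these equations
gives $c=1$, and then $b=0$, a contradiction.

\medskip
Consequently $f=\mathcal B^{-1}F_+$ and $h=\mathcal B^{-1}F_-$ belong to
$L^2(\bbR)$ and satisfy \eqref{eq:data}, but $f\not\sim h$.
\end{proof}

\end{document}
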